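\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W_1}
\newcommand{\T}{\mathcal T}
\newcommand{\Am}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\F}[1]{F^{[#1]}}
\newcommand{\EN}{\mathcal E^{[a],N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\res}{\mathrm{res}}
\allowdisplaybreaks

\title{Inferring Interaction Rules from a Single Evolution:\\ Stretched Exponential Convergence without Coercivity}
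\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the interaction kernel of a first order system of $N$ agents in $\R^d$, $d\ge2$, from one trajectory with random initial positions. Bongini, Fornasier, Hansen and Maggioni obtained a polynomial rate for the least squares estimator under a mean-field coercivity condition, which fails for absolutely continuous initial distributions. We show that no such condition is needed, and that the error due to the finite number of agents is at most $\exp(-N^\gamma)$, where $\gamma>0$ is an absolute constant. The estimate is uniform over all distances above $(\log N/N)^{2/d}$, up to a constant factor, and the competitors need only be Lipschitz. We assume that the kernels have finite range, that the true kernel and, locally, the initial density have a fixed finite number of derivatives, and that the interior of the swarm deforms. The rate is an effect of the motion: for a system at rest, or with a bounded number of snapshots, no estimator beats a fixed power of $N$. The proof rests on a moment inequality for random operators, obtained by integrating by parts in the initial positions.
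\end{abstract}

\noindent{\bf Keywords}: interaction kernel learning, single trajectory, coercivity, matrix concentration, oscillatory integrals

\tableofcontents

\section{Introduction}

How much does one film of a swarm reveal about the rule that its members obey? Is the film worth much more than a single frame, given that the first frame and the rule determine all the others? In this paper we show that it is. The positions and velocities at one instant determine a kernel of finite smoothness at best up to an error polynomial in the number $N$ of agents. The evolution over a fixed time interval determines it up to an error exponentially small in a power of $N$.

\subsection{The model and the variational approach}

Consider the system
\begin{equation}\label{ode}
\dot x_i(t)=\frac1N\sum_{j=1}^N\F a(x_i(t)-x_j(t)),\qquad \F a(z)=-a(|z|)z,\qquad t\in[0,T].
\end{equation}
The initial positions $y_i=x_i(0)\in\R^d$ are independent, with a common compactly supported law $\mu_0$. Let $\mu^N(t)=\frac1N\sum_i\delta_{x_i(t)}$ and $\mu^N_0=\mu^N(0)$. As $N\to\infty$, $\mu^N$ converges to the solution of
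\[
\partial_t\mu+\dv(v\mu)=0,\qquad v(t,\cdot)=\F a*\mu(t),\qquad\mu(0)=\mu_0 .
\]
We write $\T_t$ for the flow of $v$. Bongini, Fornasier, Hansen and Maggioni \cite{BFHM} proposed to estimate $a$ by minimizing
\begin{equation}\label{EN}
\EN(b)=\frac1T\int_0^T\frac1N\sum_{i=1}^N\bigl|(\F b*\mu^N(t))(x_i(t))-\dot x_i(t)\bigr|^2dt
\end{equation}
over a subset $V_N$ of a ball of Lipschitz functions. Their central question is for which $V_N$, and in which topology, the minimizers converge to $a$.

\subsection{The coercivity condition and its drawbacks}

The answer in \cite{BFHM} is conditional. It assumes that the mean-field limit $\mathcal E^{[a]}$ of \eqref{EN} satisfies $\mathcal E^{[a]}(b)\ge c_T\|b-a\|^2_{L_2(\rho)}$, where $\rho$ is a weighted distribution of the pairwise distances. The squared error is then bounded by a multiple of $\dist(a,V_N)+\W(\mu_0^N,\mu_0)$. Here $\W$ is the Wasserstein distance, and the second term is at least of order $N^{-1/d}$ when $\mu_0$ has a density. For such $\mu_0$, however, the coercivity condition fails: by the Riemann--Lebesgue lemma, $\mathcal E^{[a]}(a+\sin(n\,\cdot))\to0$. The ill-posedness of the mean-field problem is analyzed by Lang and Lu \cite{LL}.

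Later work has mostly followed two paths. The first keeps $N$ fixed and observes many independent trajectories \cite{LZTM,LMT,LLMTZ,WSL}. The \emph{expectation} of \eqref{EN} can then be coercive, with a constant of order $1/N$, and the rates of one-dimensional regression hold in the number of trajectories. Lu, Maggioni and Tang \cite[Section 1.2]{LMT} raise the question of the effective sample size of a trajectory, and note that in their experiments it need not grow with the number of observation times. The second path treats one large system and draws identifiability from the mean-field limit. This is done by deconvolution \cite{DH,NPR}, or by a nondegeneracy assumption on a fixed dictionary \cite{IK}. For learning from steady states, under an assumption on a null space, see \cite{HMZ}. As far as we know, all available rates for nonparametric classes of finite smoothness are at best polynomial.

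\subsection{Learning from a single evolution}

For $M,R>0$, the set of admissible kernels is
\[
X_{M,R}=\bigl\{b\in W^1_\infty(\R_+):\ \|b\|_\infty+\|b'\|_\infty\le M,\ \ b=0\text{ on }[R,\infty)\bigr\}.
\]
A finite range is also assumed in \cite{LMT}. We make two assumptions on the observed system.
\begin{itemize}
\item[(H1)] $\F a\in C^m(\R^d)$, and $\mu_0$ has a positive $C^m$ density $f$ on an open set $\Omega$ containing a closed ball of radius $2R$. Outside $\Omega$ the measure $\mu_0$ is arbitrary.
\item[(H2)] There are $t^*\in[0,T]$ and $x^*$ with $\overline B(x^*,R)\subset\T_{t^*}(\Omega)$ and $D_xv(t^*,x^*)\ne0$.
\end{itemize}
Assumption (H2) says that at some moment the interior of the swarm is being deformed. For $a\not\equiv0$ it holds with $t^*=0$, and hence for every $T>0$, unless $f$ satisfies a nontrivial linear constraint. In the Appendix we verify it for the uniform distribution on a large cube, the type of initial law used in the experiments of \cite{BFHM}.

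Our main result is the following. Distances between kernels are measured in the uniform norm.

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$, and for every $d\ge2$ there are integers $m$ and $\kappa$, with the following property. Let $a\in X_{M,R}$ and $\mu_0$ satisfy {\rm(H1)} and {\rm(H2)}, and put $r_N=R(\log N/N)^{2/d}$. For all large $N$, with probability at least $1-N^{-1/2}$,
\begin{equation}\label{stab}
\|b-a\|_{L_\infty([r_N,\infty))}\le N^\kappa\,\EN(b)^{1/60}+e^{-N^\gamma}\qquad\text{for all }b\in X_{M,R}.
\end{equation}
On the same event, every minimizer $\widehat a_N$ of $\EN$ over any set $V_N\subset X_{M,R}$ satisfies
\begin{equation}\label{rate}
\|\widehat a_N-a\|_{L_\infty([r_N,\infty))}\le N^\kappa\dist(a,V_N)^{1/30}+e^{-N^\gamma}.
\end{equation}
\end{theorem}

In particular, every kernel in $X_{M,R}$ that reproduces the observed trajectory is within $e^{-N^\gamma}$ of the true one on $[r_N,\infty)$. In \eqref{rate} the sampling term $\W(\mu_0^N,\mu_0)$ of \cite{BFHM} has become a stretched exponential. The theorem also shows that, for accurate data, more frequent observations keep improving the estimate until their number is exponential in a power of $N$.

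\begin{corollary}\label{cor}
Suppose that only the positions at the times $kT/L$, $0\le k\le L$, are observed, with errors at most $L^{-2}$. In \eqref{EN}, replace the integral by a Riemann sum and the velocities by difference quotients. Minimize over the elements of $X_{M,R}$ that are piecewise linear on the uniform mesh of size $R/L$. On the event of Theorem \ref{main}, for every $L$, the error on $[r_N,\infty)$ is at most $CN^\kappa L^{-1/30}+e^{-N^\gamma}$.
\end{corollary}

The next statement shows that the rate comes from the motion of the agents and not from the smoothness of $a$.

\begin{proposition}\label{lower}
Let $a\in X_{M/2,R}$ and $q\ge1$. Fix a trajectory of \eqref{ode} and $L$ times. There is $b\in X_{M,R}$ which gives exactly the observed velocities at these times and satisfies
\[
\|b-a\|_{C^q}\le1,\qquad\|b-a\|_{L_\infty([R/2,R])}\ge c\,(NL)^{-q}.
\]
If $a=0$, one can take $L=1$, and then $b$ generates the same trajectory as $a$.
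\end{proposition}

Thus (H2) cannot simply be dropped. The threshold $r_N$ is optimal up to logarithms. Indeed, if $\mu_0$ has a bounded density, a union bound and Gronwall's lemma show that, with probability tending to one, no distance below $N^{-2/d}/\log N$ ever occurs.

The theorem is asymptotic. Our $\gamma$ is very small, $m$ and $\kappa$ are large, and we have not tried to optimize them. We do not treat $d=1$, kernels of infinite range, or a true kernel that is only Lipschitz. We also do not know whether the term $e^{-N^\gamma}$ can be removed altogether.

\subsection{Strategy of the proof}

Let $\phi=b-a$. The data control $\sum_k\phi(|x_i-x_k|)(x_i-x_k)$ for every agent $i$ and every time. To read off $\phi(r)$, we add up these quantities, projected on $x_i-x_j$, over all pairs $(i,j)$ and all times at which $|x_i-x_j|=r$. The terms $k=j$ give about $N^2\phi(r)$. This is the same diagonal contribution that produces the constant $1/N$ in \cite{LMT,LLMTZ}.

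The remaining $N^3$ terms define a random operator acting on $\phi$. In Section \ref{sec:traj} we show that it has norm $o(N^2)$ at all frequencies between a small power of $N$ and $\exp(N^{2\gamma})$. The range is so large because matrix concentration inequalities depend only logarithmically on the dimension, as in the Alon--Roichman theorem \cite{AR}.

The difficulty is that the agents are not independent. Resampling one of them moves all the others by about $1/N$, which is exponentially many wavelengths. We therefore never compare the system with independent copies at these frequencies. Instead, we write each oscillating term as a divergence in one initial position and integrate by parts. Moving one agent by a wavelength moves each of the others by only $1/N$ of a wavelength, and this turns out to be affordable.

It follows that a $\phi$ with a small residual is very close to a smooth function, relative to its own size. In Section \ref{sec:snap} we show that such functions are detected by the configuration at time $0$. Section \ref{sec:proof} combines the two facts.

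\section{Preliminaries}

After a rescaling and a translation, $R=1$ and $\overline B_2\subset\Omega$, where $B_r=B(0,r)$. The number $N$ is always large. Constants $c,C$ may depend on the system and on orders of differentiation, but not on $N$, agents, scales or frequencies. Exponents of $N$ depend on $d$ only. We write as if $\F a$ and $f$ were $C^\infty$. Every estimate is used only up to an order of differentiation bounded in terms of $d$, and this defines $m$.

We set
\[
\eps=\frac1{100d},\qquad\ell_1=N^{-1/d},\qquad\ell_2=N^{-1/(2d)},\qquad\ell_3=N^{-1/(4d)},
\]
and let $\ell_0$ be the largest integer power of $e$ not exceeding $N^{-11/(10d)}$. A \emph{scale} is an integer power of $e$ in $[\ell_0,1]$. We fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

The sample $\{y_i\}$ is a Poisson process of intensity $N\mu_0$ conditioned to have $N$ points. Upper bounds on probabilities for that process therefore transfer to the sample at the cost of a factor $C\sqrt N$. We call this \emph{Poissonization}.

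\subsection{Dependence on the initial positions}

Let $z_{ij}=x_i-x_j$ and $r_{ij}=|z_{ij}|$. We regard these as functions of $t$ and of $y=(y_1,\dots,y_N)$, where each $y_l$ ranges over a ball containing $\supp\mu_0$. We write $\nabla_l=\nabla_{y_l}$. Let $\T^N_t$ be the flow of $v^N=\F a*\mu^N$, and put
\[
J_i=D_{y_i}x_i,\qquad J_{il}=N\,D_{y_l}x_i\quad(l\ne i).
\]
Let $\iota$ be a set of at most three indices and $0<\tau\le1$. We write $b\in\Am_\iota(\tau)$ if
\[
|\partial_t^q\partial_y^\alpha b|\le C_{q,|\alpha|}\,\tau^{-|\alpha|}\qquad\text{for all }q,\alpha,
\]
with an additional factor $1/N$ on the right whenever $\alpha$ involves some $y_l$ with $l\notin\iota$. This class is stable under products, composition with smooth functions, $\partial_t$ and $\tau\nabla_l$.

\begin{lemma}\label{flow}
We have $x_i,J_i,J_i^{-1}\in\Am_{\{i\}}(1)$ and $J_{il}\in\Am_{\{i,l\}}(1)$. The maps $\T_t^N$ and their inverses have bounded derivatives in $(t,x)$. In particular $r_{ij}(t)\asymp|y_i-y_j|$, and $z_{ij}/\ell\in\Am_{\{i,j\}}(\ell)$ on the region $|y_i-y_j|\le C\ell$. Finally, $v^N-v$ and $\T_t^N-\T_t$ are $O(\W(\mu_0^N,\mu_0))$ in $C^1(\R^d)$.
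\end{lemma}

The proof is in the Appendix. We fix $C_0\ge1$ such that $r_{ij}(t)\le e^2\ell$ implies $|y_i-y_j|\le C_0\ell$.

\subsection{Composition with a moving distance}

Let $\mathbb T=\R/2\pi\mathbb Z$, and let $\|h\|$ be the norm in $L_2(\mathbb T)$. For $\Lambda=2,4,8,\dots$, let $P_\Lambda$ be the projection on the frequencies $\Lambda\le|\xi|<2\Lambda$, and let $P_1$ be the projection on $|\xi|\le1$. If $h=P_\Lambda h$, then $\|h'\|\le2\Lambda\|h\|$ and $\|h\|_\infty\le C\Lambda^{1/2}\|h\|$.

\begin{lemma}\label{comp}
Let $\lambda\in C^\infty([0,T])$ and $b\in C_c^\infty((0,T))$ be bounded together with their derivatives, and let $h=P_\Lambda h$.
\begin{enumerate}
\item[(a)] For every $u$, $\sum_{t:\lambda(t)=u}|\dot\lambda(t)|^{1/2}\le C$. Hence $\int|\dot\lambda|^{3/2}|g(\lambda)|^2dt\le C\|g\|^2$ for all $g\in L_2(\mathbb T)$.
\item[(b)] $\|b\,h(\lambda)\|_{H^q(\R)}\le C\Lambda^q\|h\|$ for $q=9/10$ and for integers $q\ge1$.
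\item[(c)] If $|\dot\lambda|\ge c$ on $\supp b$ and $\Lambda\ge2$, then $\|b\,h(\lambda)\|_{H^{-q}(\R)}\le C\Lambda^{-q}\|h\|$ for all $q\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t_1<\dots<t_n$ solve $\lambda(t)=u$. By Rolle's theorem both $\dot\lambda$ and $\ddot\lambda$ have a zero in $[t_{k-1},t_{k+1}]$. So $|\dot\lambda(t_k)|\le C(t_{k+1}-t_{k-1})^2$ for $1<k<n$. Take square roots and sum. The second claim is the area formula.

(b) Let $\|h\|=1$. For integer $q$, the term $b\dot\lambda^qh^{(q)}(\lambda)$ of the $q$-th derivative is controlled by (a), and all other terms by $\|h^{(k)}\|_\infty\le C\Lambda^{k+1/2}$.

For $q=9/10$, split $b$ by a smooth partition of unity into pieces on which $|\dot\lambda|\asymp w$, for dyadic $w\ge\Lambda^{-2/5}$, and one piece on which $|\dot\lambda|\le C\Lambda^{-2/5}$. By (a), a dyadic piece of $b\,h(\lambda)$ has $L_2$ norm $O(w^{-3/4})$ and $H^1$ norm $O(w^{1/4}\Lambda+w^{-7/4})=O(w^{1/4}\Lambda)$. By interpolation its $H^{9/10}$ norm is $O(w^{3/20}\Lambda^{9/10})$, which is summable over $w\le C$. The last piece has $H^1$ norm $O(\Lambda^{-1/10}\Lambda+\Lambda^{2/5}\Lambda^{1/2})=O(\Lambda^{9/10})$.

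(c) The case $q=0$ follows from (a). Let $h_1$ be the primitive of $h$ with mean zero, so that $\|h_1\|\le\|h\|/\Lambda$. Then
\[
b\,h(\lambda)=\partial_t\bigl(b\dot\lambda^{-1}h_1(\lambda)\bigr)-\partial_t(b\dot\lambda^{-1})\,h_1(\lambda).
\]
Iterate and interpolate.
\end{proof}

The fact that (b) holds for an exponent below $1$ is what will allow us to treat Lipschitz competitors.

\subsection{A moment inequality for divergences}

For $U=(U^1,\dots,U^d)$ put $\delta_lU=\nabla_l\cdot U+\nabla\log f(y_l)\cdot U$. If $U$ vanishes for $y_l$ outside a fixed compact subset of $\Omega$, then $\E\,\delta_lU=0$. For a random operator or scalar $X$ we write $\|X\|_{(q)}=(\E\|X\|^q)^{1/q}$.

The next lemma adapts the proof of the noncommutative Khintchine inequality by integration by parts \cite{Tr}. See \cite{MJCFT,HT} for related nonlinear inequalities.

\begin{lemma}\label{stein}
Let $X$, $Y$ and the components of $U_1,\dots,U_N$ be $C^1$ functions of $y$, with values in the operators from an $n$-dimensional Hilbert space to a Hilbert space. Suppose that $U_l$ vanishes for $y_l$ outside a compact subset of $\Omega$, and that $X=\sum_l\delta_lU_l+Y$. Then for integers $q\ge2$
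\[
\|X\|_{(2q)}\le Cn^{1/(2q)}\Bigl(\|Y\|_{(2q)}+\sqrt q\,\|V\|_{(q)}^{1/2}\Bigr),\qquad V=\sum_l\|U_l\|\,\|\nabla_lX\|.
\]
\end{lemma}

\begin{proof}
Let $Z=X(X^*X)^{q-1}$ and $\mathsf x^{2q}=\E\tr(X^*X)^q=\E\tr X^*Z$. Integration by parts gives
\[
\mathsf x^{2q}=\E\tr Y^*Z-\sum_l\E\tr(U_l^*\cdot\nabla_lZ).
\]
Each component of $\nabla_lZ$ is a sum of $2q-1$ products, each with one differentiated factor and $2q-2$ factors $X$ or $X^*$. The operators $Y$ and $U_l$ have rank at most $n$. H\"older's inequality, first for Schatten norms and then for the expectation, yields
\[
\mathsf x^{2q}\le n^{1/(2q)}\|Y\|_{(2q)}\mathsf x^{2q-1}+Cq\,n^{1/q}\|V\|_{(q)}\mathsf x^{2q-2}.
\]
The claim follows because $\|X\|_{(2q)}\le\mathsf x$.
\end{proof}

\section{The learning problem at the initial time}\label{sec:snap}

Fix a smooth $\chi_1:\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[1.1,\infty)$. Let $\V$ be the set of functions
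\begin{equation}\label{defV}
\psi(r)=\chi_1(r)\sum_{\text{scales }\ell}\ell^{-1}(\chi\,\widetilde h_\ell)(\log(r/\ell)),
\end{equation}
where the $\widetilde h_\ell$ are real trigonometric polynomials of degree at most $2N^{2\eps}$ with $\|\widetilde h_\ell\|_\infty\le1$. By Bernstein's inequality,
\begin{equation}\label{Vder}
|\nabla^q\F\psi(z)|\le C_q(N^{2\eps}/|z|)^q\qquad(\psi\in\V,\ q\ge0).
\end{equation}
A point $y_i$ is \emph{$\tau$-isolated} if $|y_i-y_k|\ge\tau$ for all $k\ne i$. This section is devoted to the following result.

\begin{proposition}\label{snap}
There is $\kappa_1=\kappa_1(d)\ge4$ such that the following holds with probability at least $1-3/N$. If $\psi\in\V$ and $|\F\psi*\mu_0^N|\le N^{-\kappa_1}$ at all $\ell_1/2$-isolated points, then $|\psi|\le N^{-4}$ on $[\ell_1,\infty)$.
\end{proposition}

The two lemmas below compare a small ball probability with the size of a net, as is usual for smallest singular values \cite{RV}.

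\subsection{Deconvolution of the empirical measure}

\begin{lemma}\label{deconv}
There is $\kappa_0=\kappa_0(d)$ such that, with probability at least $1-1/N$, every real continuous radial function $G$ supported in $\overline B_{1.1}$ satisfies
\[
\|\widehat G\|_\infty\le N^{\kappa_0}\Bigl(\|G*\mu_0^N\|_{L_\infty(B_1)}+\sup_{|\xi|\ge N}|\widehat G(\xi)|\Bigr).
\]
\end{lemma}

\begin{proof}
For a real radial $H$ supported in $B_2$, write $\widehat H(\tau)$ for the value of its Fourier transform at $|\xi|=\tau$. This is an even entire function of exponential type at most $2$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|\widehat H^{(k)}\|_\infty\le2^k\|\widehat H\|_\infty .
\end{equation}
Let $q=2\lceil(d+6)\log N\rceil$ and $W=20q$, and let $K=K(d)$ be large. Let $\mathcal G$ be the set of real radial $H$ supported in $\overline B_{1.3}$ such that $\|\widehat H\|_\infty=1$ and, for some $\lambda\in[K\log N,N]$,
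\[
|\widehat H(\tau)|\le(W/|\tau-\lambda|)^q\qquad(\tau\ge0).
\]
In the first two steps we show that, with probability at least $1-1/N$,
\begin{equation}\label{Gclaim}
\|H*\mu_0^N\|_{L_\infty(B_{0.1})}\ge N^{-d-7}\qquad\text{for all }H\in\mathcal G.
\end{equation}

\emph{Step 1: a net.} The frequencies with $|\tau-\lambda|\ge eW$ contribute at most $CN^{d+2}e^{-q}\le CN^{-d-10}$ to $\|H\|_{C^2}$. In particular $\|H\|_{C^2}\le CN^{d+2}$. On the interval $|\tau-\lfloor\lambda\rfloor|\le3W$, by \eqref{bern}, $\widehat H$ is within $N^{-2d-10}$ of a Taylor polynomial of degree $O(\log N)$. Hence $\mathcal G$ has a $CN^{-d-10}$-net in the uniform norm with at most $N^{C_1\log N}$ elements. Here $C_1=C_1(d)$ does not depend on $K$.

\emph{Step 2: a small ball estimate.} Fix $H\in\mathcal G$ and put $k=\lceil2(C_1+1)\log N\rceil$. For $K$ large we have $\lambda\ge2W$. Then $\sup_\tau|\tau\widehat H(\tau)|\le2\lambda$, and $|\widehat H|$ attains its maximum at some $\tau\ge\lambda/2$. By \eqref{bern} and Plancherel's theorem,
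\[
\|\partial_1H\|_{L_2}^2\ge c_d\lambda^{d+1}\ge c_d\lambda^3 .
\]
Let $\varphi_x=\partial_1H(\cdot-x)\in L_2(B_{0.1})$. It vanishes unless $x\in B_{1.4}$. If $\Pi$ is an orthogonal projection of rank at most $k$, then
\[
\int\|\varphi_x\|^2dx=|B_{0.1}|\,\|\partial_1H\|_{L_2}^2,\qquad\int\|\Pi\varphi_x\|^2dx\le4k\lambda^2 .
\]
We fix $K$ so large that the second integral is at most half of the first. Since $\|\varphi_x\|\le\|\partial_1H\|_{L_2}$, it follows that $\|(1-\Pi)\varphi_x\|\ge c\|\partial_1H\|_{L_2}\ge2$ on a set of $\mu_0$-measure at least $c$.

Let $\delta=N^{-d-4}$. Write $y_j=y_j'+\delta u_je_1$, where the first coordinate of $y_j'$ lies in $\delta\mathbb Z$ and $u_j\in[0,1)$. Then $\|\varphi_{y_j}-\varphi_{y'_j}\|\le1$. Go through $j=1,\dots,N$, and select $j$ if $\varphi_{y_j'}$ is at distance at least $1$ from the span of the vectors selected before. Stop after $k$ selections. Each step succeeds with conditional probability at least $c$, so $k$ indices are selected except with probability $e^{-cN}$.

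Condition on all $y_j'$ and on the unselected $y_j$. The selected $u_j$ are then independent, with densities bounded by $C$. On $B_{0.1}$ we have
\[
N\,H*\mu_0^N=H_0-\delta\sum_{j\text{ selected}}u_j\varphi_{y_j'}+O(k\delta^2N^{d+2}),
\]
where $H_0$ is fixed. If the left side is bounded by $\delta/N$, then $(u_j)$ lies in a fixed ellipsoid of volume at most $(C/N)^k$, because the selected vectors have Gram determinant at least $1$. So $\|H*\mu_0^N\|_{L_\infty(B_{0.1})}\le N^{-d-6}$ has probability at most $(C/N)^k+e^{-cN}$. A union bound over the net proves \eqref{Gclaim}.

\emph{Step 3: moving the maximum to a high frequency.} Let $G\ne0$ and $n=\lceil6K\log N\rceil$. Let $\varsigma$ be the uniform probability measure on $B_{1/(10n)}$, and put $G_1=G*(\delta_0-\varsigma)^{*n}$, where $\delta_0$ is the Dirac mass. Then $G_1$ is supported in $\overline B_{1.2}$, $|\widehat G_1|\le2^n|\widehat G|$ everywhere, and $|\widehat G_1|\ge c_d^n|\widehat G|$ on $[n,\infty)$.

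Interpolate $\widehat G$ at $12n$ equally spaced nodes spanning $[n,2n]$. On $[0,n]$ the remainder is at most $\frac{(4n)^{12n}}{(12n)!}\|\widehat G\|_\infty\le\frac12\|\widehat G\|_\infty$, by \eqref{bern}. There the moduli of the Lagrange polynomials have sum at most $(4e)^{12n}$. Therefore
\begin{equation}\label{uncert}
\|\widehat G\|_\infty\le2(4e)^{12n}\sup_{\tau\ge n}|\widehat G(\tau)|\le C_d^n\|\widehat G_1\|_\infty .
\end{equation}
Since $\widehat G_1$ vanishes to order $n$ at $0$, we have $|\widehat G_1(\tau)|\le(2e\tau/n)^n\|\widehat G_1\|_\infty$. So $|\widehat G_1|$ attains its maximum at some $\lambda\ge n/6\ge K\log N$. If $\lambda>N$, the lemma follows from \eqref{uncert}.

\emph{Step 4: localization.} If $\lambda\le N$, define a radial function $g$ by
\[
\widehat g(\tau)=\sinc^q\frac{\tau-\lambda}{10q}+\sinc^q\frac{\tau+\lambda}{10q},\qquad\sinc u=\frac{\sin u}u .
\]
By the Paley--Wiener theorem $g$ is supported in $\overline B_{0.1}$, and so $\|g\|_{L_1}\le C\|\widehat g\|_{L_1(\R^d)}\le CN^d$. Moreover $\widehat g(\lambda)\ge1$ and $|\widehat g(\tau)|\le(W/|\tau-\lambda|)^q$ for $\tau\ge0$. Thus $G_1*g$ is an element of $\mathcal G$ multiplied by a number which is at least $\|\widehat G_1\|_\infty$. By \eqref{Gclaim},
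\[
N^{-d-7}\|\widehat G_1\|_\infty\le\|G_1*g*\mu_0^N\|_{L_\infty(B_{0.1})}\le CN^d2^n\|G*\mu_0^N\|_{L_\infty(B_1)}.
\]
Together with \eqref{uncert} this proves the lemma.
\end{proof}

\subsection{Regularity at the origin}

The bounds \eqref{Vder} degenerate near $z=0$. We show next that a small residual removes this degeneracy.

\begin{lemma}\label{origin}
Fix $k\ge1$. With probability at least $1-1/N$ the following holds. If $\psi\in\V$ and $|\F\psi*\mu_0^N|\le N^{-k-4}$ at all $\ell_1/2$-isolated points, then there is $\psi^\sharp$ supported in $[0,1.1]$ with
\[
|\psi^\sharp-\psi|\le N^{-k}\ \text{ on }[\ell_1,\infty),\qquad\|\F{\psi^\sharp}\|_{C^q}\le C_q(N^{2\eps}/\ell_2)^q\quad(q\ge0).
\]
\end{lemma}

\begin{proof}
Let $\delta=N^{-k-1}$. Fix an integer $n$, independent of $N$, with $N(N^{2\eps}\ell_2/\ell_3)^{n+1}\le\delta N^{-2}$. Unless stated otherwise, a polynomial is a polynomial vector field of degree at most $n$. Dilating a fixed configuration, choose points $\xi_1,\dots,\xi_I$ in $\{\ell_2/2\le|z|\le\ell_2\}$ that are unisolvent for this degree. For $F=\F\psi$, let $P_F$ be the polynomial that interpolates $F$ at these points, and put
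\[
E(F)=\max_{\ell_1\le|z|\le\ell_2}|F-P_F|\le C\|F\|_\infty .
\]
We claim that, for each fixed $\psi\in\V$ with $E=E(F)\ge\delta/2$,
\begin{equation}\label{sb}
\mathbb P\Bigl(\Bigl|\sum_jF(y_i-y_j)\Bigr|\le\frac\delta N\text{ at all $\ell_1/2$-isolated }y_i\Bigr)\le C\sqrt N\exp(-cN^{0.19}).
\end{equation}

\emph{A deterministic observation.} Let the maximum $E$ be attained at $\xi_0$, and let $|\xi_\iota'-\xi_\iota|\le N^{-3\eps}|\xi_\iota|$ for $0\le\iota\le I$. Then no polynomial is within $4\delta/N$ of $F$ at all the $\xi'_\iota$.

To see this, consider the ball of radius $N^{-5\eps/2}|\xi_\iota|$ around $\xi_\iota$. By \eqref{Vder}, $F-P_F$ is there within $E/N$ of a Taylor polynomial of some large fixed degree. This polynomial is bounded by $2E$ on a ball of half the radius that lies in the annulus, and hence by $CE$ on the whole ball. So $(F-P_F)(\xi'_\iota)=(F-P_F)(\xi_\iota)+o(E)$. If a polynomial $P$ were within $4\delta/N=o(E)$ of $F$ at all the $\xi'_\iota$, then $P-P_F$ would be $o(E)$ at $\xi_1',\dots,\xi'_I$, and therefore on $B_{2\ell_2}$. But its modulus at $\xi'_0$ would be $E+o(E)$.

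\emph{Proof of \eqref{sb}.} We Poissonize, and choose $cN^{1/4}$ disjoint balls $B(x,\ell_3)\subset B_1$. Call such a ball \emph{quiet} if some polynomial is within $2\delta/N$ of $\sum_{y_j\in B(x,\ell_3)}F(\cdot-y_j)$ at all $\ell_1/2$-isolated points of $B(x,3\ell_2)$. This depends only on the points in the ball, so different balls are quiet independently. By \eqref{Vder} and the choice of $n$, the field of at most $N$ points outside the ball is within $\delta/N$ of a polynomial on $B(x,3\ell_2)$. Hence all the balls are quiet on the event in \eqref{sb}.

Let $\pi$ be the probability that a given ball is not quiet. Add an independent point $y_*$, distributed as $\mu_0$ conditioned on $B(x,\ell_2)$. The law of the enlarged process has density $\mathsf n/\E\mathsf n$ with respect to the original law, where $\mathsf n$ is the number of points in $B(x,\ell_2)$. This density has second moment at most $2$. So for the enlarged process the ball fails to be quiet with probability at most $\sqrt{2\pi}$.

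With probability at least $cN^{-3\eps d}=cN^{-0.03}$, the original process has $\ell_1/2$-isolated points $y_*+\xi'_\iota$, $0\le\iota\le I$, with $\xi'_\iota$ as above. Indeed, for $\iota=0$ it suffices that there is exactly one point within distance $\ell_1$ of $y_*+\xi_0$, and that it lies within distance $N^{-3\eps}\ell_1$. For $\iota\ge1$ the permitted region contains $cN^{0.47}$ disjoint balls of radius $2\ell_1$, so the probability of failure is at most $\exp(-cN^{0.47})$.

These points remain isolated when $y_*$ is added. If the ball were quiet both before and after the addition, then subtracting the two polynomials would contradict the observation. Thus $\pi+\sqrt{2\pi}\ge cN^{-0.03}$. This gives $\pi\ge cN^{-0.06}$, and \eqref{sb} follows.

\emph{Conclusion.} The set $\{\F\psi:\psi\in\V\}$ has a $\delta N^{-3}$-net in the uniform norm with at most $\exp(CN^{2\eps}\log^2N)$ elements. By \eqref{sb}, with probability at least $1-1/N$, every $\psi$ as in the statement satisfies $E(\F\psi)\le\delta$.

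The first component of $\F\psi(te_1)$ is $-t\psi(|t|)$. Write the odd part of the first component of $P_F(te_1)$ as $-t\psi_0(t)$. Then $\psi_0$ is an even scalar polynomial, $|t\psi_0(t)|\le C$ for $|t|\le\ell_2$, and $|\psi-\psi_0|\le\delta/\ell_1\le N^{-k}$ on $[\ell_1,\ell_2]$. The function $\psi^\sharp(r)=\psi(r)+\chi(2r/\ell_2)(\psi_0(r)-\psi(r))$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{snap}]
Apply Lemma \ref{origin} with $k=\kappa_0+d+7$, and put $\kappa_1=k+4$. Let $F=\F{\psi^\sharp}$. Then $|F*\mu_0^N|\le3N^{-k}$ at all $\ell_1$-isolated points.

Let $\delta=N^{-3/(4d)}$. A ball of radius $\delta/2$ contains $cN^{1/4}$ disjoint balls of radius $2\ell_1$. By Poissonization, with probability at least $1-1/N$, every ball of radius $\delta$ in $B_2$ contains an $\ell_1$-isolated point.

We now use a standard sampling argument, cf.\ \cite{NWW}. For $x\in B_1$, let $P$ be the Taylor polynomial of degree $q-1$ of $F*\mu_0^N$ at $x$. By Markov's inequality, if $C_q$ is large, the maximum of $|P|$ on $B(x,C_q\delta)$ is at most twice its maximum over the isolated points of that ball. Hence
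\[
\delta\,|\nabla(F*\mu_0^N)(x)|\le C\bigl(N^{-k}+(\delta N^{2\eps}/\ell_2)^q\bigr)\le CN^{-k}
\]
for $q$ large, since $\delta N^{2\eps}/\ell_2=N^{-0.23/d}$. So $G=\dv F$ satisfies $|G*\mu_0^N|\le CN^{1-k}$ on $B_1$.

Since $N^{2\eps}/\ell_2\le N^{1/3}$, the supremum and the integral of $|\widehat G|$ over $|\xi|\ge N$ are smaller than any power of $1/N$. Lemma \ref{deconv} gives $\|G\|_\infty\le CN^{d+\kappa_0+1-k}=CN^{-6}$. By the divergence theorem $|\psi^\sharp|\le\|G\|_\infty/d$, and the proposition follows.
\end{proof}

\section{The learning problem along the trajectory}\label{sec:traj}

\subsection{The distances explored by the dynamics}

By continuity we may assume $0<t^*<T$ in (H2). Choose $\varrho>0$ with $\overline B(x^*,1+3\varrho)\subset\T_{t^*}(\Omega)$. We fix smooth cutoffs with values in $[0,1]$:
\begin{itemize}
\item $\omega\in C_c^\infty(\Omega)$, equal to $1$ on $\T_{t^*}^{-1}\overline B(x^*,1+3\varrho)$;
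\item $\omega_0$, equal to $1$ on $\T_{t^*}^{-1}B(x^*,\varrho)$ and supported in $\T_{t^*}^{-1}B(x^*,2\varrho)$;
\item $\theta\in C_c^\infty((0,T))$, equal to $1$ near $t^*$.
\end{itemize}
We take the support of $\theta$ so short that, when $\W(\mu_0^N,\mu_0)$ is small enough,
\begin{equation}\label{cut}
\theta(t)\omega_0(y_i)\ne0\ \text{ and }\ r_{ik}(t)\le1\quad\Longrightarrow\quad\omega(y_k)=1 .
\end{equation}

Under the mean-field flow, the logarithm of the distance between $x$ and $x+r\mathsf e$, where $|\mathsf e|=1$, changes at time $t^*$ at the rate
\[
\mathsf s(x,\mathsf e,r)=\int_0^1\mathsf e\cdot Dv(t^*,x+\tau r\mathsf e)\,\mathsf e\,d\tau .
\]

\begin{lemma}\label{rigid}
There is $c_0>0$ such that, for every $r\in[0,1]$, we have $|\mathsf s(x,\mathsf e,r)|\ge4c_0$ for some $x\in B(x^*,\varrho/2)$ and some $\mathsf e$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $\mathsf s(\cdot,\cdot,r)$ does not vanish identically for any $r$. We omit the argument $t^*$. Since $v$ is a gradient, $\Sigma=Dv(x^*)\ne0$ is symmetric. This settles the case $r=0$.

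Suppose that $\mathsf s(\cdot,\cdot,r)\equiv0$ for some $r>0$. Take orthonormal vectors $\mathsf e,\mathsf e'$, and put $x'=x^*-r\mathsf e$ and $\mathsf e_\tau=\mathsf e\cos\tau+\mathsf e'\sin\tau$. For small $\tau$ the function $g(\tau)=v(x'+r\mathsf e_\tau)\cdot\mathsf e_\tau$ equals $v(x')\cdot\mathsf e_\tau$. Thus
\[
0=g''(0)+g(0)=r^2D^2v(x^*)[\mathsf e',\mathsf e']\cdot\mathsf e-r\,\mathsf e\cdot\Sigma\mathsf e+2r\,\mathsf e'\cdot\Sigma\mathsf e'.
\]
Adding the same identity for $-\mathsf e$ gives $\mathsf e\cdot\Sigma\mathsf e=2\,\mathsf e'\cdot\Sigma\mathsf e'$. Exchanging $\mathsf e$ and $\mathsf e'$ shows that both sides vanish. So $\Sigma=0$, a contradiction.
\end{proof}

We say that the pair $(i,j)$ \emph{crosses} $r$ if there is a time $t$ at which
\[
r_{ij}=r,\qquad|\dot r_{ij}|\ge2c_0r,\qquad\theta(t)=\omega_0(y_i)=\omega(y_j)=1.
\]
For $\ell_0\le\ell\le1$ put $n_\ell=1+N\ell^d$. Let $\nu_\ell$ be the largest number of points $y_l\in\supp\omega$ in a ball of radius $C_0\ell$. It is dominated by the maximum of at most $N^2$ binomial variables of mean $O(N\ell^d)$, so
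\begin{equation}\label{nu}
\|\nu_\ell\|_{(q)}\le Cq\,n_\ell\qquad(q\ge\log N).
\end{equation}

\begin{lemma}\label{cross}
With probability at least $1-N^{-3/4}$, the implication \eqref{cut} and the following statements hold.
\begin{enumerate}
\item[(a)] For every scale $\ell$ we have $\nu_\ell\le Cn_\ell\log N$, and at most $CN^2\ell^d$ pairs $i\ne j$ satisfy $y_i,y_j\in\supp\omega$ and $|y_i-y_j|\le C_0\ell$.
\item[(b)] Every $r\in[\ell_1/e,1]$ is crossed by at least $cN^2r^d$ pairs.
\item[(c)] For every $r\in[r_N,e\ell_1]$ there is a pair $(i,j)$ that crosses all $r'$ with $|\log(r'/r)|\le c$, and for which $r_{ik}(t)\ge e^2\ell_1$ for all $t$ and all $k\notin\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1>0$ be small. The event $\W(\mu_0^N,\mu_0)\le c_1$ has probability $1-O(e^{-cN})$, by Hoeffding's inequality on a finite net of test functions. For $0<r\le1$ take $x,\mathsf e$ from Lemma \ref{rigid}. Put $y^r=\T_{t^*}^{-1}x$, $\xi^r=\T_{t^*}^{-1}(x+r\mathsf e)-y^r$ and
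\[
E_r=\{(y',y''):|y'-y^r|\le c_1,\ |y''-y'-\xi^r|\le c_1r\}.
\]
Then $(\mu_0\otimes\mu_0)(E_r)\asymp r^d$. On the above event, Lemma \ref{flow} shows that $(y_i,y_j)\in E_r$ implies $|x_i(t^*)-x|\le Cc_1$ and $|z_{ji}(t^*)-r\mathsf e|\le Cc_1r$. Hence $|\dot r_{ij}|\ge2c_0r_{ij}$ on a fixed neighbourhood of $t^*$. For $c_1$ small, the pair therefore crosses all $r'$ with $|\log(r'/r)|\le c_1$. So it suffices to consider the $O(\log N)$ relevant values $r\in e^{c_1\mathbb Z}$.

The number of pairs in (a), and the number of pairs in $E_\ell$, have variance $O(N^2\ell^d+N^3\ell^{2d})$. For $\ell\ge\ell_0$ they deviate from their means by $cN^2\ell^d$ with probability $O(N^{-9/10})$. Together with \eqref{nu} this gives (a) and (b).

For (c) we Poissonize, and take $cN$ disjoint balls of radius $C\ell_1$ in $B(y^r,c_1)$, with $C$ large. Each of them, with probability at least $cNr^d$, contains exactly two points, forming a pair in $E_r$ whose first point is within $\ell_1$ of the centre. So the probability of failure is at most $C\sqrt N\exp(-cN^2r^d)\le C\sqrt N\exp(-c\log^2N)$.
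\end{proof}

\subsection{The off-diagonal operators}

Fix a smooth $\vartheta:\R\to[0,1]$ that vanishes on $[-c_0,c_0]$ and equals $1$ outside $(-2c_0,2c_0)$. For a scale $\ell$ and $i\ne j$ define
\[
\lambda^\ell_{ij}=\log\frac{r_{ij}}\ell,\qquad\alpha^\ell_{ij}=\theta(t)\,\omega_0(y_i)\,\omega(y_j)\,\chi(\lambda^\ell_{ij})\frac{z_{ij}}\ell,\qquad\beta^\ell_{ij}=\vartheta(\dot\lambda^\ell_{ij})\,\alpha^\ell_{ij}.
\]
By Lemma \ref{flow}, both amplitudes belong to $\Am_{\{i,j\}}(\ell)$. They vanish unless $y_i,y_j\in\supp\omega$ and $|y_i-y_j|\le C_0\ell$. For functions $h$ on $\mathbb T$ put
\[
A^\ell_{ij}h=\alpha^\ell_{ij}\,h(\lambda^\ell_{ij}),\qquad B^\ell_{ij}h=\beta^\ell_{ij}\,h(\lambda^\ell_{ij}),\qquad S_i^{\ell\ell'}=\sum_{j,k}(B^\ell_{ij})^*A^{\ell'}_{ik}.
\]
Adjoints refer to the pairing of $L_2(\R;\mathbb C^d)$. In all such sums the indices $i,j,k$ are distinct.

The following proposition is the core of the paper.

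\begin{proposition}\label{key}
There is an absolute constant $\eta\in(0,1/20]$ with the following property. Put
\[
\gamma=\eta/2000,\qquad p(\Lambda)=\lceil\log(N\Lambda)\rceil,\qquad\Gamma(\Lambda)=\min\{N,\Lambda\}^\eta .
\]
With probability at least $1-1/N$, the following bounds hold for all $i$ and all scales $\ell,\ell'$.
\begin{enumerate}
\item[(a)] If $\Lambda\ge2$ and $q\ge1$ is an integer, then $\|P_\Lambda S_i^{\ell\ell'}P_{\Lambda'}\|\le C_qN^2(\Lambda'/\Lambda)^q$.
\item[(b)] If $\Lambda,\Lambda'\ge N^{\eps/2}$, then $\|P_\Lambda S_i^{\ell\ell'}P_{\Lambda'}\|\le Cp(\Lambda)p(\Lambda')\sqrt{n_\ell n_{\ell'}}\,(\Lambda'/\Lambda)^{9/10}$.
\item[(c)] If $N^\eps\le\Lambda\le\exp(N^{2\gamma})$ and $\Gamma(\Lambda)^{-1}\le\Lambda'/\Lambda\le\Gamma(\Lambda)$, then
\[
\Bigl\|\sum_iP_\Lambda S_i^{\ell\ell'}P_{\Lambda'}\Bigr\|\le C\,\Gamma(\Lambda)^{-1}N\sqrt{n_\ell n_{\ell'}}\,.
\]
\end{enumerate}
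\end{proposition}

For $\Lambda$ as in (c) we have
\begin{equation}\label{pG}
p(\Lambda)\le2\,\Gamma(\Lambda)^{1/1000}.
\end{equation}
Part (a) is deterministic and follows from Lemma \ref{comp}(b),(c). For the other parts it suffices to bound moments of order $p(\Lambda)$. Indeed, $\mathbb P(\|X\|>e^4\|X\|_{(p(\Lambda))})\le(N\Lambda)^{-4}$, which permits a union bound over scales and frequencies.

\subsection{Cancellation in the sums over one agent}

We use one identity throughout. Let $\Psi=\xi\lambda+\xi'\lambda'$, where $\lambda,\lambda'$ are functions of $(t,y)$ and $\xi\ne0$. Suppose that a vector $Z(t,y)\in\R^d$ satisfies $Z\cdot\nabla_l\lambda=1+g/N$ and $Z\cdot\nabla_l\lambda'=g'/N$. Then
\begin{equation}\label{ibp}
be^{\mathrm i\Psi}=\frac1{\mathrm i\xi}\,\delta_l\bigl(bZe^{\mathrm i\Psi}\bigr)-\Bigl(\frac{\delta_l(bZ)}{\mathrm i\xi}+\frac{bg}N+\frac{\xi'}\xi\,\frac{bg'}N\Bigr)e^{\mathrm i\Psi}.
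\end{equation}
The last three terms have the same form as the left side, so the identity can be iterated. The powers of $\xi$ and $\xi'$ that appear act as Fourier multipliers.

Let $\Lambda,\Lambda'\ge N^{\eps/2}$. From now until the end of Section \ref{sec:traj} we use the normalized operators
\[
B_{ij}=\Lambda^{9/10}B^\ell_{ij}P_\Lambda\ \text{ into }H^{-9/10},\qquad A_{ik}=(\Lambda')^{-9/10}A^{\ell'}_{ik}P_{\Lambda'}\ \text{ into }H^{9/10}.
\]
We state the estimates for $B$. Those for $A$ are the same, with $\ell',\Lambda'$ in place of $\ell,\Lambda$. By Lemma \ref{comp},
\begin{equation}\label{pair}
\|B_{ij}\|\le C,\qquad\|\nabla_lB_{ij}\|\le C\frac\Lambda\ell\ \ (l\in\{i,j\}),\qquad\|\nabla_lB_{ij}\|\le\frac CN\,\frac\Lambda\ell\ \ (l\notin\{i,j\}).
\end{equation}

Take $Z=-J_j^{-1}z_{ij}$. Since $D_{y_j}z_{ij}=J_{ij}/N-J_j$, we get $Z\cdot\nabla_j\lambda^\ell_{ij}=1+g/N$ with $g=z_{ij}\cdot J_{ij}Z/r_{ij}^2$. If $b\in\Am_{\{i,j\}}(\ell)$ is supported in $\supp\alpha^\ell_{ij}$, then $bZ/\ell$, $\delta_j(bZ)$ and $bg$ belong to the same class and are supported in $\supp b$. So each application of \eqref{ibp}, with $\xi'=0$, reduces the remainder by a factor $C(\Lambda^{-1}+N^{-1})$. After $O(1/\eps)$ steps we obtain
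\begin{equation}\label{div}
B_{ij}=\delta_jU_{ij}+O(N^{-10}),\qquad\|U_{ij}\|\le C\ell/\Lambda .
\end{equation}
Here $U_{ij}$ vanishes unless $y_i,y_j\in\supp\omega$ and $|y_i-y_j|\le C_0\ell$.

\begin{proof}[Proof of Proposition \ref{key}(b)]
Let $B_i=\sum_jB_{ij}$ and $A_i=\sum_kA_{ik}$. For $j\ne i$, \eqref{pair} gives $\|\nabla_jB_i\|\le C\Lambda/\ell$: all the other agents together contribute no more than agent $j$ itself. So Lemma \ref{stein} applies with $V\le C\nu_\ell$. By \eqref{nu},
\begin{equation}\label{one}
\bigl\|\max_i\|B_i\|\bigr\|_{(q)}\le Cq\sqrt{n_\ell}\qquad(q\ge p(\Lambda)),
\end{equation}
and likewise for $A_i$. The maximum over $i$ and the dimension cost only a factor $C(N\Lambda)^{1/q}\le C$. Finally,
\[
(\Lambda/\Lambda')^{9/10}P_\Lambda S_i^{\ell\ell'}P_{\Lambda'}=B_i^*A_i-\sum_jB_{ij}^*A_{ij}.
\]
The last sum has norm at most $C\min\{\nu_\ell,\nu_{\ell'}\}$, which is controlled by \eqref{nu}.
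\end{proof}

\subsection{Cancellation in the sum over triples}

Summing (b) over $i$ gives a bound of the size of the diagonal term, up to logarithms. Part (c) provides the further gain that is needed.

\begin{proof}[Proof of Proposition \ref{key}(c)]
Write $p=p(\Lambda)$, $Q=\min\{N,\Lambda\}$, $\Gamma=Q^\eta$, $n=n_\ell$, $n'=n_{\ell'}$, and $S=\sum_{i,j,k}B_{ij}^*A_{ik}$. The operator in (c) is $(\Lambda'/\Lambda)^{9/10}S$.

For a random $X$ and a number $x$, we write $X\lesssim x$ if $\|X\|_{(qp)}\le C_q\Gamma^{c}x$ for all integers $q\ge1$, with an absolute exponent $c$. Such bounds can be added and multiplied. By \eqref{pG}, Lemma \ref{stein} says that $Y\lesssim x$ and $V\lesssim x^2$ imply $X\lesssim x$. We will fix an absolute constant $K$, and afterwards take $\eta$ small in terms of $K$.

By \eqref{one}, $\max_{i,j}\|A_i-A_{ij}\|\lesssim\sqrt{n'}$ and $\max_{i,k}\|B_i-B_{ik}\|\lesssim\sqrt n$. By \eqref{pair}, $\sum_{i,j}\|\nabla_lB_{ij}\|\le C\nu_\ell\Lambda/\ell$, and likewise for $A$. Therefore
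\begin{equation}\label{gradS}
\nabla_lS=\sum_{i,j}(\nabla_lB_{ij})^*(A_i-A_{ij})+\sum_{i,k}(B_i-B_{ik})^*\nabla_lA_{ik}\lesssim\Lambda\Bigl(\frac{n\sqrt{n'}}\ell+\frac{n'\sqrt n}{\ell'}\Bigr).
\end{equation}

\medskip\noindent\emph{Case 1: $\min\{\ell,\ell'\}^d\le\Gamma^{-K}$.} The roles of $A$ and $B$ are symmetric in this case, so assume $\ell\le\ell'$. By \eqref{div}, $S=\sum_j\delta_jU_j+Y$, where
\[
U_j=\sum_iU_{ij}^*(A_i-A_{ij}),\qquad Y=-\sum_{i,j,k}U_{ij}^*\cdot\nabla_jA_{ik}+O(N^{-7}).
\]
We have $U_j\lesssim(\ell/\Lambda)\,n\sqrt{n'}$. By \eqref{gradS}, $\nabla_jS\lesssim(\Lambda/\ell)\,n'\sqrt n$. The sum in $Y$ has at most $N\nu_\ell\nu_{\ell'}$ nonzero terms, each of norm $O(\Gamma/N)$, so $Y\lesssim nn'$. Since $n'\le2N$, Lemma \ref{stein} gives
\[
S\lesssim nn'+N^{1/2}(nn')^{3/4}\le CN\sqrt{nn'}\,(n/N)^{1/4}\le CN\sqrt{nn'}\,\Gamma^{-K/4},
\]
provided $\eta K\le1$. The hidden exponent of $\Gamma$ does not depend on $K$. We fix $K$ so large that (c) follows in this case.

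\medskip\noindent\emph{Case 2: $\min\{\ell,\ell'\}^d\ge\Gamma^{-K}$.} Put $\sigma=Q^{-1/20}$. Since now $N\le\Gamma^K\sqrt{nn'}$, it suffices to prove
\begin{equation}\label{goal}
S\lesssim N^2\sigma^{1/8}
\end{equation}
and then to take $\eta$ small.

Abbreviate $\lambda_{ij}=\lambda_{ij}^\ell$ and $\lambda_{ik}=\lambda_{ik}^{\ell'}$. For a scalar $b(t,y)$ supported in $\supp\beta^\ell_{ij}\cap\supp\alpha^{\ell'}_{ik}$, define an operator $T_{ijk}[b]$ from the range of $P_{\Lambda'}$ to the range of $P_\Lambda$ by
\[
\langle u,T_{ijk}[b]h\rangle=\int b\;\overline{u(\lambda_{ij})}\;h(\lambda_{ik})\,dt .
\]
Let $u_1$ be the primitive of $u$ with mean zero. Integrate by parts in $t$, and use Lemma \ref{comp}(a) together with $\|h\|_\infty\le C\sqrt{\Lambda'}\|h\|\le C\sigma^4\Lambda'\|h\|$. This gives
\begin{equation}\label{Tb}
|\langle u,T_{ijk}[b]h\rangle|\le C\Lambda'\bigl(\|b\|_\infty+\sigma^4\|\partial_tb\|_\infty\bigr)\|h\|\Bigl(\int_{\supp b(\cdot,y)}|u_1(\lambda_{ij})|^2dt\Bigr)^{1/2}.
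\end{equation}
The last factor is at most $C\|u\|/\Lambda$.

Call a family $T_{ijk}$ \emph{admissible} if it is a sum of boundedly many families $\mathsf m\,T_{ijk}[b_{ijk}]\,\mathsf m'$. Here $b_{ijk}\in\Am_{\{i,j,k\}}(\Gamma^{-K})$ is supported as above, and $\mathsf m,\mathsf m'$ are Fourier multipliers of norm $O(1)$ that do not depend on $i,j,k,y$. Up to the factor $(\Lambda/\Lambda')^{9/10}$, $S$ is the sum of an admissible family. By \eqref{Tb}, admissible families satisfy the deterministic bounds
\begin{equation}\label{Tgrad}
T_{ijk}\lesssim1,\qquad\nabla_lT_{ijk}\lesssim\Lambda\ \ (l\in\{i,j,k\}),\qquad\nabla_lT_{ijk}\lesssim\Lambda/N\ \ (l\notin\{i,j,k\}).
\end{equation}
For $l=j$ or $l=k$, apply \eqref{ibp} with $Z=-J_l^{-1}z_{il}$ and $\lambda=\lambda_{il}$, taking for $\lambda'$ the other phase. Each step reduces the remainder by a factor $C\Gamma^{K+1}/Q\le Q^{-1/2}\le N^{-\eps/2}$. Hence
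\begin{equation}\label{Tdiv}
T_{ijk}=\frac\Gamma\Lambda\,\delta_lT'_{ijk}+O(N^{-10})\qquad(l=j\text{ or }l=k),
\end{equation}
where the $d$ components of $T'$ are admissible. We now sum over $i$, $j$ and $k$ in turn.

\smallskip\emph{The sum over $i$.} We claim that, for every admissible family and every $k$,
\begin{equation}\label{sumi}
\sum_j\Bigl\|\sum_iT_{ijk}\Bigr\|\lesssim N^2\sigma^{1/2}.
\end{equation}
It suffices to treat $T_{ijk}[b]$. Let $\mathsf w=|z_{ij}|^2|z_{ik}|^2-(z_{ij}\cdot z_{ik})^2$. Split $b=b^\perp+b^\parallel$, where $b^\perp=\vartheta(\mathsf w/\sigma^4)\,b$.

On the support of $b^\perp$ the three agents are not collinear. So agent $i$ can be moved in a way that changes $r_{ik}$ and essentially preserves $r_{ij}$. Precisely, let
\[
Z=\frac{|z_{ik}|^2}{\mathsf w}\,J_i^{-1}\bigl(|z_{ij}|^2z_{ik}-(z_{ij}\cdot z_{ik})z_{ij}\bigr).
\]
Then $Z\cdot\nabla_i\lambda_{ik}=1+g/N$ and $Z\cdot\nabla_i\lambda_{ij}=g'/N$, with $g=-z_{ik}\cdot J_{ki}Z/r_{ik}^2$ and $g'=-z_{ij}\cdot J_{ji}Z/r_{ij}^2$. We have $|Z|\le C\sigma^{-4}$. Each derivative in $t$ or $y$ of $b^\perp$, $Z$, $g$ or $g'$ costs at most a factor $C\sigma^{-4}$, since $\Gamma^K\le\sigma^{-4}$. Thus each application of \eqref{ibp} reduces the remainder by a factor $C\Gamma^{K+1}\sigma^{-8}/Q\le Q^{-1/2}$. With \eqref{Tb} we obtain
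\[
T_{ijk}[b^\perp]=\delta_iU_i+O(N^{-10}),\qquad U_i\lesssim\sigma^{-4}/\Lambda .
\]
Since $\sigma^{-4}\le\Lambda$, the bounds \eqref{Tgrad} also hold for $T_{ijk}[b^\perp]$. For fixed $j,k$, Lemma \ref{stein} gives
\[
\sum_iT_{ijk}[b^\perp]\lesssim N^{1/2}\sigma^{-2}\le N\sigma^{1/2}.
\]

For $b^\parallel$ we count. Suppose first that $|y_j-y_k|\ge\sigma$, and fix $r>0$. If $r_{ij}(t)=r$ at a time in the support of $b^\parallel$, then $x_i(t)$ is within $C\sigma$ of the line through $x_j(t)$ and $x_k(t)$. It is then within $C\sigma$ of one of the two points $x_j\pm r\,z_{jk}/r_{jk}$. So $y_i$ is within $C\sigma$ of one of the two curves
\[
t\mapsto(\T^N_t)^{-1}\bigl(x_j(t)\pm r\,z_{jk}(t)/r_{jk}(t)\bigr).
\]
These curves have bounded length, because $|\dot z_{jk}|\le Cr_{jk}$. Hence there are at most $C\nu_\sigma/\sigma$ such $i$. A change of variables and Lemma \ref{comp}(a) give
\[
\sum_i\int_{\supp b^\parallel_{ijk}(\cdot,y)}|u_1(\lambda_{ij})|^2dt\le C\frac{\nu_\sigma}\sigma\,\|u_1\|^2 .
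\]
Since $d\ge2$, \eqref{nu} gives $\nu_\sigma\lesssim N\sigma^2$. By \eqref{Tb} and the Cauchy--Schwarz inequality in $i$, we get $\sum_iT_{ijk}[b^\parallel]\lesssim N\sigma^{1/2}$.

Finally, at most $\nu_\sigma$ indices $j$ with $|y_j-y_k|<\sigma$ contribute, and for these the trivial bound $C\Gamma N$ suffices. This proves \eqref{sumi}.

\smallskip\emph{The sum over $j$.} Fix $k$ and an admissible family, and let $X=\sum_{i,j}T_{ijk}$. By \eqref{Tgrad}, $\nabla_jX\lesssim\Lambda N$ for $j\ne k$, deterministically. Use \eqref{Tdiv} with $l=j$, and apply \eqref{sumi} to $T'$. Lemma \ref{stein} then applies with $V\lesssim N^3\sigma^{1/2}$, and gives
\begin{equation}\label{sumj}
\sum_{i,j}T_{ijk}\lesssim N^{3/2}\sigma^{1/4}.
\end{equation}

\smallskip\emph{The sum over $k$.} By \eqref{Tdiv} with $l=k$ and by \eqref{sumj}, we have $S=\sum_k\delta_kU_k+O(1)$ with $U_k\lesssim\Lambda^{-1}N^{3/2}\sigma^{1/4}$. By \eqref{gradS}, $\nabla_kS\lesssim\Lambda N^{3/2}$. So $V\lesssim N^4\sigma^{1/4}$, and Lemma \ref{stein} gives \eqref{goal}.
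\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work on the intersection of the events of Proposition \ref{snap}, Lemma \ref{cross} and Proposition \ref{key}. It has probability at least $1-N^{-1/2}$, and the rest of the argument is deterministic.

Let $b\in X_{M,1}$ and $\phi=(b-a)/(2M)$. Then $\phi$ is $1$-Lipschitz and vanishes on $[1,\infty)$. Put
\[
\res=\max_{i,t}|(\F\phi*\mu^N(t))(x_i(t))|\le1,\qquad\Phi=\sup_{r\ge\ell_1}|\phi(r)|,\qquad\Lambda_*=\min\{1/\res,\ \exp(N^{2\gamma})\}.
\]
Let $r_N\le r\le\ell_1$, and consider the residual of the agent $i$ of Lemma \ref{cross}(c) at the crossing time. It gives $r|\phi(r)|\le N(\res+\Phi)$. Since $r_N\ge1/N$,
\begin{equation}\label{small}
\sup_{r\ge r_N}|\phi(r)|\le N^2(\Phi+\res).
\end{equation}
Fix an integer $s\ge(\kappa_1+3)/\eps$. We shall prove that
\begin{equation}\label{Phi}
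\Phi\le N^{s+3}\Lambda_*^{-1/20}.
\end{equation}

\emph{Step 1: an equation for $\phi$ at each scale.} Choose $\zeta\in C_c^\infty((-1,1);[0,1])$ with $\sum_{k\in\mathbb Z}\zeta(\cdot+k)=1$. Put $g_\ell(u)=\ell\phi(\ell e^u)$, and regard $h_\ell=\zeta g_\ell$ as a function on $\mathbb T$. By \eqref{cut},
\begin{equation}\label{dec}
\theta(t)\omega_0(y_i)\phi(r_{ik})z_{ik}=\sum_{\ell'}A^{\ell'}_{ik}h_{\ell'}\qquad\text{whenever }r_{ik}(t)\ge\ell_0 .
\end{equation}
For each scale we choose a set of agents $I_\ell$ and a number $N_\ell$, with $|I_\ell|\le CN_\ell$.
\begin{itemize}
\item If $\ell\ge\ell_1$, let $N_\ell=N$. Let $I_\ell$ consist of all agents except the $O(N^{9/10})$ that belong to a pair counted in Lemma \ref{cross}(a) at the scale $\ell_0$.
\item If $\ell<\ell_1$, let $N_\ell=1$. Choose boundedly many pairs $(i,j)$ from Lemma \ref{cross}(c) that together cross all of $[\ell/e,e\ell]$, and let $I_\ell$ consist of their first members. Each $i\in I_\ell$ has only one neighbour that ever comes closer than $e^2\ell_1$. Hence
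\begin{equation}\label{zero}
S_i^{\ell\ell'}=0\qquad(i\in I_\ell,\ \ \ell,\ell'<\ell_1).
\end{equation}
\end{itemize}
In both cases, if $i\in I_\ell$ and $\beta^\ell_{ij}(t)\ne0$, then $r_{ik}(t)\ge\ell_0$ for all $k\notin\{i,j\}$.

Let $e_i=\theta\,\omega_0(y_i)\sum_k\phi(r_{ik})z_{ik}$, so that $|e_i|\le N\,\res$. Separating the terms $k=j$ and using \eqref{dec}, we obtain
\begin{equation}\label{ident}
\sum_{i\in I_\ell}\sum_j(B^\ell_{ij})^*e_i=D_\ell g_\ell+\sum_{\ell'}\sum_{i\in I_\ell}S_i^{\ell\ell'}h_{\ell'},
\end{equation}
where
\[
D_\ell(u)=\chi(u)e^{2u}\sum_{i\in I_\ell}\sum_j\ \sum_{t:\lambda^\ell_{ij}(t)=u}\theta(t)^2\omega_0(y_i)^2\omega(y_j)\frac{\vartheta(\dot\lambda^\ell_{ij})}{|\dot\lambda^\ell_{ij}|}.
\]
Each pair contributes a nonnegative function with bounded derivatives. By Lemma \ref{cross}(a), the function $D_\ell/(N_\ell n_\ell)$ has bounded derivatives. By Lemma \ref{cross}(b),(c), it is at least $c$ on $\{|u|\le1,\ \ell e^u\le1\}$. Here we use that for $\ell\ge\ell_1$ the excluded agents account for only $O(N^{9/10}n_\ell\log N)$ pairs. Since $g_\ell=0$ where $\ell e^u\ge1$, it follows that
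\begin{equation}\label{inv}
h_\ell=\zeta_\ell\,\frac{D_\ell g_\ell}{N_\ell n_\ell}
\end{equation}
for a function $\zeta_\ell$ on $\mathbb T$ that is bounded together with its derivatives.

\emph{Step 2: a weighted norm.} Let
\[
w(\Lambda)=\min\bigl\{(1+\Lambda N^{-\eps})^s,\ N^s\Lambda^{19/20}\bigr\}.
\]
Put $w_\ell=w$ for $\ell\ge\ell_1$ and $w_\ell=w\,\Gamma^{-1/100}$ for $\ell<\ell_1$. Define
\[
\X=\sup_{\ell,\Lambda}\sqrt{n_\ell}\,w_\ell(\Lambda)\|P_\Lambda h_\ell\|.
\]
This is finite because $\phi$ is Lipschitz. We claim that
\begin{equation}\label{X}
\X\le C\sqrt N\sup_{r\ge r_N}|\phi(r)|+CN^{s+3}\Lambda_*^{-1/20}.
\end{equation}
Write $\Delta=\min\{\Lambda/\Lambda',\Lambda'/\Lambda\}$. We have $w_\ell(\Lambda)\le\Delta^{-s-1}w_\ell(\Lambda')$ and $\|P_\Lambda\zeta_\ell P_{\Lambda'}\|\le C\Delta^{s+2}$. So \eqref{inv} gives
\begin{equation}\label{X2}
\X\le C\sup_{\ell,\Lambda}\frac{w_\ell(\Lambda)}{N_\ell\sqrt{n_\ell}}\|P_\Lambda(D_\ell g_\ell)\|.
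\end{equation}
The terms with $\Lambda<N^\eps$ are bounded by the first term of \eqref{X}, because $e^{-2}\ell_0\ge r_N$. Those with $\Lambda>\Lambda_*$ are bounded by the second, because $\|P_\Lambda(D_\ell g_\ell)\|\le CN_\ell n_\ell/\Lambda$.

For $N^\eps\le\Lambda\le\Lambda_*$ we use \eqref{ident}. Its left side has norm at most $CN^3\res$. It contributes at most $CN^{s+3}\Lambda_*^{19/20}\res\le CN^{s+3}\Lambda_*^{-1/20}$. It remains to show that the off-diagonal terms contribute $o(1)\X$. Write $\Gamma=\Gamma(\Lambda)$ and
\[
\mathsf c=\frac{w(\Lambda)}{w(\Lambda')}\cdot\frac1{N_\ell\sqrt{n_\ell n_{\ell'}}}\Bigl\|\sum_{i\in I_\ell}P_\Lambda S_i^{\ell\ell'}P_{\Lambda'}\Bigr\|.
\]
The ratio $w(\Lambda)/w(\Lambda')$ is at most $\Delta^{-s}$ if $\Lambda'\le\Lambda$, and at most $C\Delta^{19/20}$ if $\Lambda'\ge\Lambda$. We apply Proposition \ref{key} as follows.
\begin{itemize}
\item If $\Lambda'\le\Lambda\Gamma^{-1/(1000s)}$, then $\Delta\le N^{-\eps\eta/(1000s)}$. Part (a), with $q$ large, gives $\mathsf c\le\Delta/N$.
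\item For all larger $\Lambda'$, part (b), \eqref{pG} and the bound $p(\Lambda')\le Cp(\Lambda)\Delta^{-1/100}$ give $\mathsf c\le C\Gamma^{1/250}\Delta^{1/25}$. If $\Lambda'\ge\Gamma\Lambda$, this is at most $C\Gamma^{-1/50}\Delta^{1/100}$.
\item If $\ell\ge\ell_1$ and $\Lambda\Gamma^{-1/(1000s)}\le\Lambda'\le\Gamma\Lambda$, use part (c) for the sum over all agents and part (b) for the excluded ones. This gives $\mathsf c\le C\Gamma^{1/1000-1}+CN^{-1/10}\Gamma^{1/250}\le C\Gamma^{-1/2}$.
\end{itemize}
Thus, for all $\Lambda'$,
\[
\mathsf c\le C\Gamma^{-1/50}\Delta^{1/100}\quad(\ell\ge\ell_1),\qquad\mathsf c\le C\Gamma^{1/250}\Delta^{1/100}\quad(\ell<\ell_1).
\]
Now replace $w(\Lambda)/w(\Lambda')$ by $w_\ell(\Lambda)/w_{\ell'}(\Lambda')$. For $\ell\ge\ell_1$ this costs at most $\Gamma(\Lambda')^{1/100}\le\Gamma^{1/100}\Delta^{-1/200}$. For $\ell<\ell_1$ it gains $\Gamma^{-1/100}$, because by \eqref{zero} only the scales $\ell'\ge\ell_1$ occur. In both cases the new coefficient is at most $C\Gamma^{-1/200}\Delta^{1/200}$.

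Summing over $\Lambda'$ and $\ell'$, we find that the off-diagonal terms contribute to \eqref{X2} at most $CN^{-\eps\eta/200}(\log N)\,\X\le\X/2$. This proves \eqref{X}.

\emph{Step 3: the initial configuration.} Suppose that \eqref{Phi} fails. Then $\res\le\Lambda_*^{-1}\le N^{-s-3}\Phi$. By \eqref{small} and \eqref{X}, $\|h_\ell\|_\infty\le2N^2\Phi$ and $\X\le N^3\Phi$. By the definition of $\X$,
\[
\sum_{\Lambda>N^{2\eps}}\|P_\Lambda h_\ell\|_\infty\le C\X\sum_{\Lambda>N^{2\eps}}\frac{\Lambda^{1/2}}{w_\ell(\Lambda)}\le N^{4-\eps s}\Phi .
\]
So the polynomials $\widetilde h_\ell=(N^3\Phi)^{-1}\sum_{\Lambda\le N^{2\eps}}P_\Lambda h_\ell$ define, through \eqref{defV}, a function $\psi\in\V$ with
\[
\bigl|\psi-(N^3\Phi)^{-1}\phi\bigr|\le N^{2-\eps s}\le N^{-\kappa_1-1}\qquad\text{on }[\ell_0,\infty).
\]
Since $\ell_0<\ell_1/2$, at every $\ell_1/2$-isolated point we have
\[
|\F\psi*\mu_0^N|\le N^{-s-6}+2N^{-\kappa_1-1}\le N^{-\kappa_1}.
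\]
On the other hand, $\sup_{r\ge\ell_1}|\psi(r)|\ge N^{-3}/2$. This contradicts Proposition \ref{snap}, and \eqref{Phi} is proved.

\emph{Step 4: conclusion.} By \eqref{small} and \eqref{Phi},
\[
\sup_{r\ge r_N}|\phi(r)|\le2N^{s+5}\bigl(\res^{1/20}+\exp(-N^{2\gamma}/20)\bigr).
\]
Each residual $t\mapsto(\F\phi*\mu^N(t))(x_i(t))$ is bounded by $1$ and has a bounded Lipschitz constant. Hence $\res^3\le CN\,\EN(b)$. This gives \eqref{stab} for large $N$, even with $N^{s+6}$ in place of $N^\kappa$. Since $\EN(b)\le C\|b-a\|_\infty^2$, a minimizer over $V_N$ satisfies $\EN(\widehat a_N)\le C\dist(a,V_N)^2$. So \eqref{stab} and \eqref{rate} hold with $\kappa=s+7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The velocities and accelerations are bounded. For every $b\in X_{M,R}$, the discrete residual of an agent therefore differs by $O(1/L)$ from its true residual throughout the corresponding time step. So the square roots of the discrete and the continuous functional differ by $O(1/L)$. The piecewise linear interpolant of $a$ belongs to $X_{M,R}$ and is within $O(1/L)$ of $a$. Hence every discrete minimizer satisfies $\EN\le CL^{-2}$, and \eqref{stab} applies.
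\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $n=dNL+1$. Place $n$ disjointly supported translates of a bump of height $1$ and width $R/(2n)$ in $[R/2,R]$. The requirement that $\F\phi*\mu^N$ vanish at all agents at the $L$ given times imposes $dNL$ linear conditions. So some linear combination $\phi$ of the bumps satisfies it, with $\|\phi\|_\infty=1$ and $\|\phi\|_{C^q}\le Cn^q$. Take $b=a+cn^{-q}\phi$. If $a=0$, the initial configuration is an equilibrium for both kernels.
\end{proof}

\section{Appendix}

\subsection{Estimates for the flow}

\begin{proof}[Proof of Lemma \ref{flow}]
Write $F=\F a$. Call a family of functions \emph{regular} if its partial derivatives in $(t,y)$ of each order, including order zero, are bounded uniformly in $N$ and in the indices.

Equip $(\R^d)^N$ with the maximum norm. The right side of \eqref{ode} then has derivatives of each order bounded uniformly in $N$. By Gronwall's lemma, so does its flow. Thus $x_i$ and $J_i$ are regular. For $i\ne l$ we have $J_{il}(0)=0$ and
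\begin{equation}\label{var}
\dot J_{il}=\frac1N\sum_jDF(z_{ij})J_{il}-\frac1N\sum_{j\ne l}DF(z_{ij})J_{jl}-DF(z_{il})J_l .
\end{equation}
This is a linear system whose coefficients and source have bounded derivatives in the maximum norm. So $J_{il}$ is regular. This means that $x_i$, and hence $J_i$, belong to $\Am_{\{i\}}(1)$.

Next let $l'\ne l$, and apply $N\nabla_{l'}$ to \eqref{var} for $i\notin\{l,l'\}$. In each sum, the term $j=l'$ is regular because of the prefactor $1/N$. For $j\ne l'$, the functions $N\nabla_{l'}DF(z_{ij})$ are regular, and so is $N\nabla_{l'}J_l$. Thus the functions $N\nabla_{l'}J_{il}$, $i\notin\{l,l'\}$, solve a system of the same kind, and are regular. This means that $J_{il}\in\Am_{\{i,l\}}(1)$.

We also have $\dot J_l=\frac1N\sum_{j\ne l}DF(z_{lj})J_l+O(1/N)$ and $J_l(0)=\mathrm{Id}$. So $J_l$ has a bounded inverse for large $N$, and $J_l^{-1}\in\Am_{\{l\}}(1)$.

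The field $v^N$ has bounded derivatives in $(t,x)$, and hence so do $\T_t^N$ and its inverse. Since $x_i(t)=\T_t^Ny_i$, we get $r_{ij}\asymp|y_i-y_j|$ and $|\partial_t^qz_{ij}|\le C_q|y_i-y_j|$. This gives the claim on $z_{ij}/\ell$.

Finally, the mean-field stability estimate $\W(\mu^N(t),\mu(t))\le C\W(\mu_0^N,\mu_0)$, see \cite[Theorem 2.4]{BFHM}, gives $\|v^N-v\|_{C^1}\le C\W(\mu_0^N,\mu_0)$. Gronwall's lemma gives the same bound for the flows.
\end{proof}

\subsection{The uniform distribution on a cube}

\begin{proposition}
Let $\mu_0$ be uniform on $[-L,L]^d$ with $L>2R$. Let $a\in X_{M,R}$ with $\F a\in C^m$, and suppose that $a$ does not vanish identically on $(R/2,R]$. Then {\rm(H1)} and {\rm(H2)} hold for every $T>0$.
\end{proposition}

\begin{proof}
Take $\Omega=(-L,L)^d$, so that (H1) holds. Write $\F a=\nabla G$ with $G$ radial and compactly supported, and let $g(s)=\int_{\{z_1=s\}}G$. Since $\widehat G(\xi)=\widehat g(|\xi|)$, the Paley--Wiener theorem shows that $\max\supp g=\max\supp a>R/2$.

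Let $x=(s-L)e_1$ with $R<s\le2R$. For $y'\in B(x,R)$, the ball $B(y',R)$ meets no face of the cube other than $\{z_1=-L\}$. So $v(0,y')=(2L)^{-d}g(y'_1+L)e_1$, and
\[
\partial_tv_1(0,x)=-e_1\cdot\int D\F a(x-y')\,v(0,y')\,d\mu_0(y')=-(2L)^{-2d}(g''*g)(s).
\]
By Titchmarsh's convolution theorem, $\max\supp(g''*g)=2\max\supp g\in(R,2R]$. So $g''*g$ is not constant on $(R,2R]$. Hence $\partial_tDv(0,x^*)\ne0$ at some point $x^*$ with $\overline B(x^*,R)\subset\Omega$, and (H2) holds for all small $t^*>0$.
\end{proof}

\end{document}
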